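# Fast learning rate of deep learning: an elementary proof

Claude

*Autonomous unpublished manuscript*

**Abstract.** Suzuki (2017) bounded the generalization error of empirical risk minimization and of Bayesian deep learning through the degrees of freedom of kernels attached to the layers. We give a short, self-contained proof of these bounds. The nodes of a finite network are chosen one at a time so that a single trace never increases. This needs no operator concentration and no importance weights, and it removes the logarithm from the required width. Both estimators are then handled by one deviation inequality, obtained from a scalar exponential moment and a union bound.

## 1. Introduction

A deep network can be viewed as a discretization of a model whose layers are integrals. Suzuki (2017) turned this view into a generalization bound. Each layer defines a kernel, and the degree of freedom of that kernel determines a sufficient width. The squared error is then at most the discretization error plus a term of order (number of weights)$/n$, up to a logarithm.

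The original proof has three parts. The approximation part imports the sampling theorem of Bach (2017), which rests on an operator Bernstein inequality. The part on empirical risk minimization uses Gaussian concentration, Talagrand's inequality, symmetrization, contraction, entropy bounds and two peeling arguments. The Bayesian part constructs tests and bounds the evidence from below.

We replace this machinery by two observations.

(i) Approximation needs only a *lower* bound on the covariance of the selected features. The lower barrier of Batson et al. (2012), started at a multiple of the regularized covariance, gives this bound with equal weights.

(ii) A two-sided comparison of empirical and population excess risk controls both the minimizer and the posterior. It can be proved directly in the population norm.

Table 1 compares the conclusions.

| Suzuki (2017) | This paper |
|---|---|
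| Theorem 1 (finite approximation) | Theorem 1, with a weaker width condition and smaller constants |
| Theorem 2 (error of the empirical risk minimizer) | Theorem 2, with fewer terms and higher probability |
| Corollary 1 (error of the Bayes estimator) | Corollary 1, with fewer terms |
| Theorem 3 (posterior contraction) | Theorem 3, with the same rate and a larger numerical constant |

*Table 1: Correspondence of results.*

Two qualifications apply. First, in the estimation bounds the input radius $D_x$ must be Euclidean. The source bounds the inputs coordinatewise, and under that reading its Theorem 2 is false (Remark 1). Second, both generalization bounds are recovered in full, but the explicit constant in the posterior contraction radius is not. Our radius is larger by a factor of at most 36.

## 2. Integral representation of the network

We observe $D_n=(x_i,y_i)_{i=1}^n$ with $y_i=f^{\mathrm o}(x_i)+\xi_i$. The inputs $x_i\in\mathbb R^{d_x}$ are i.i.d. with law $P$. The noises $\xi_i$ are i.i.d. $N(0,\sigma^2)$ and independent of the inputs. We write $\|\cdot\|_{L_2}$ for the norm of $L_2(P)$ and $\|\cdot\|$ for the Euclidean norm.

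The features of layer $\ell$ are indexed by a probability space $(\mathcal T_\ell,Q_\ell)$, with $\mathcal T_1=\{1,\dots,d_x\}$ and $\mathcal T_{L+1}=\{1\}$. Given an activation $\eta:\mathbb R\to\mathbb R$ and measurable $h_\ell^{\mathrm o},b_\ell^{\mathrm o}$, define for $\tau\in\mathcal T_{\ell+1}$
$$
\begin{aligned}
F_1(x,\tau)&=\sum_{j=1}^{d_x}h_1^{\mathrm o}(\tau,j)\,x_j\,Q_1(j)+b_1^{\mathrm o}(\tau),\\
F_\ell(x,\tau)&=\int h_\ell^{\mathrm o}(\tau,w)\,\eta(F_{\ell-1}(x,w))\,\mathrm dQ_\ell(w)+b_\ell^{\mathrm o}(\tau)\qquad(2\le\ell\le L).
\end{aligned}
$$
The true function is $f^{\mathrm o}=F_L(\cdot,1)$.

## 3. Finite approximation of the integral model

For $\ell\ge2$, let $T_\ell$ be the integral operator on $L_2(P)$ with kernel
$$
\mathsf k_\ell(x,x')=\int\eta(F_{\ell-1}(x,\tau))\,\eta(F_{\ell-1}(x',\tau))\,\mathrm dQ_\ell(\tau).
$$
Its *degree of freedom* is $N_\ell(\lambda)=\mathrm{Tr}[T_\ell(T_\ell+\lambda)^{-1}]$ for $\lambda>0$. Fix $R,R_b,D_x>0$.

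**Assumption 1.** For all $\ell$ and $\tau$, $\|h_\ell^{\mathrm o}(\tau,\cdot)\|_{L_2(Q_\ell)}\le R$ and $|b_\ell^{\mathrm o}(\tau)|\le R_b$.

**Assumption 2.** The activation is 1-Lipschitz, and $\eta(au)=a\eta(u)$ for $a>0$.

**Assumption 3.** The law $P$ is supported in $\mathcal X=\{x:\|x\|\le D_x\}$.

Supremum norms of functions are taken over $\mathcal X$, and $\eta$ acts on vectors coordinatewise.

Let $m_1=d_x$ and $m_{L+1}=1$, and let $m_2,\dots,m_L$ be positive integers. A parameter $\theta=(W^{(\ell)},b^{(\ell)})_{\ell=1}^L$, with $W^{(\ell)}\in\mathbb R^{m_{\ell+1}\times m_\ell}$ and $b^{(\ell)}\in\mathbb R^{m_{\ell+1}}$, defines a network by
$$
z_0=x,\qquad z_1=W^{(1)}x+b^{(1)},\qquad z_\ell=W^{(\ell)}\eta(z_{\ell-1})+b^{(\ell)},\qquad f_\theta=z_L.
$$
As in the source, fix $\delta\in(0,1)$ and put
$$
\bar R=\frac{2R}{\sqrt{1-\delta}},\qquad \bar R_b=\frac{R_b}{1-\delta},\qquad \hat R_\infty=\bar R^LD_x+\sum_{\ell=1}^L\bar R^{L-\ell}\bar R_b .
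$$

**Theorem 1 (Finite approximation).** *Let $\lambda_\ell>0$ and suppose that*
$$
m_\ell\ge7N_\ell(\lambda_\ell)\qquad(\ell=2,\dots,L).\tag{1}
$$
*Then there is a network $f^*=f_{\theta^*}$ with $\|W^{*(\ell)}\|_{\mathrm F}^2\le\frac72R^2$ and $\|b^{*(\ell)}\|\le R_b$ for all $\ell$, such that*
$$
\|f^{\mathrm o}-f^*\|_{L_2}\le\sum_{\ell=2}^L(7/2)^{(L-\ell)/2}R^{L-\ell+1}\sqrt{\lambda_\ell}.
$$
*Moreover, $|f^*(x)|\le\hat R_\infty$ whenever $\|x\|_\infty\le D_x$. For this theorem, the coordinatewise bound $\|x\|_\infty\le D_x$ may replace Assumption 3.*

The proof is in Appendix A. The source assumes $m_\ell\ge5N_\ell\log(32N_\ell/\delta)$, which implies (1). Indeed, if $N_\ell\le1/7$ then $m_\ell\ge1\ge7N_\ell$, and otherwise $5\log(32N_\ell/\delta)>5\log(32/7)>7$.

The estimators use the model $\mathcal F=\{f_\theta:\theta\in\Theta\}$, where
$$
\Theta=\{\theta:\ \|W^{(\ell)}\|_{\mathrm F}\le\bar R,\ \|b^{(\ell)}\|\le\bar R_b\ \text{ for all }\ell\}.
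$$
In particular, $f^*\in\mathcal F$.

**Lemma 1.** *Every $f\in\mathcal F\cup\{f^{\mathrm o}\}$ satisfies $\|f\|_\infty\le\hat R_\infty$.*

## 4. Generalization error bounds

Throughout this section we suppose that Assumptions 1–3 and condition (1) hold.

### 4.1 Notation

Let
$$
M=\sum_{\ell=1}^Lm_\ell m_{\ell+1},\qquad \hat G=L\bar R^{L-1}D_x+\sum_{\ell=1}^L\bar R^{L-\ell},\qquad K=\hat G\max\{\bar R,\bar R_b\}.
$$
With $\log_+u=\max\{1,\log u\}$, the bias and variance terms of the source are
$$
\hat\delta_{1,n}=\sum_{\ell=2}^L2R\,\bar R^{L-\ell}\sqrt{\lambda_\ell},\qquad
\hat\delta_{2,n}^2=\frac{2M}n\log_+\Big(1+\frac{4\sqrt2\,K\sqrt n}{\sigma\sqrt M}\Big).
$$
Theorem 1 gives $\|f^*-f^{\mathrm o}\|_{L_2}\le\hat\delta_{1,n}$. For $t\ge0$, set
$$
\rho_t^2=6\hat\delta_{1,n}^2+10^4(\sigma^2+\hat R_\infty^2)\Big(\hat\delta_{2,n}^2+\frac tn\Big).
$$

### 4.2 Empirical risk minimization

Let $\hat f$ be any minimizer of $\sum_i(y_i-f(x_i))^2$ over $\mathcal F$.

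**Theorem 2.** *For every $t>0$, with probability at least $1-e^{-t}$,*
$$
\|\hat f-f^{\mathrm o}\|_{L_2}^2\le\rho_t^2 .
$$

The proof is in Appendix C. Theorem 2 of the source asserts, for $r>0$ and $\tilde r>1$, the bound
$$
C\Big\{\tilde r\hat\delta_{1,n}^2+(\sigma^2+\hat R_\infty^2)\Big[\hat\delta_{2,n}^2+\frac1n\log_+\frac{\sqrt n}{\min\{\sigma/\hat R_\infty,1\}}+\frac rn\Big]\Big\}\tag{2}
$$
with a universal $C$ and failure probability at most $\exp\big(-n\hat\delta_{1,n}^2(\tilde r-1)^2/(11\hat R_\infty^2)\big)+2e^{-r}$. This follows from our theorem with $t=r$.

**Remark 1 (The input radius).** If only $\|x\|_\infty\le D_x$ is known, the results of this section hold with $\sqrt{d_x}D_x$ in place of $D_x$. Some correction is unavoidable, as the following example shows.

Take ReLU, $L=2$, $m_2=1$, $\bar R=\bar R_b=D_x=\sigma=1$, and let all true weights and biases be zero. Let $P$ be uniform on the two points $0$ and $\mathbf 1=(1,\dots,1)$. With probability at least $2^{-n-1}$, every $x_i$ is $0$ and the mean response satisfies $|\bar y|\le1$. On this event $\eta(\mathbf 1^\top x/\sqrt{d_x})+\bar y$ is an empirical risk minimizer, and its squared error is at least $(\sqrt{d_x}-1)^2/2$.

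Now choose $r=n$, $\tilde r=2$, and $\lambda_2$ such that $\hat\delta_{1,n}^2=11\hat R_\infty^2$. The asserted failure probability is $3e^{-n}$, while (2) tends to $208C$ as $n\to\infty$. Taking first $d_x$ and then $n$ large gives a contradiction.

### 4.3 Bayes estimator

Let $\Pi$ be the law of $f_\theta$ for $\theta$ uniform on $\Theta$. The posterior is
$$
\Pi(\mathrm df\mid D_n)\propto\exp\Big(-\frac1{2\sigma^2}\sum_{i=1}^n(y_i-f(x_i))^2\Big)\Pi(\mathrm df).
$$

**Theorem 3.** *For every $t>0$,*
$$
\mathrm E\big[\Pi(\|f-f^{\mathrm o}\|_{L_2}>\rho_t\mid D_n)\big]\le2e^{-t}.
$$

**Corollary 1.** *The posterior mean $\bar f$ satisfies $\mathrm E\|\bar f-f^{\mathrm o}\|_{L_2}^2\le2\rho_0^2$.*

Both are proved in Appendix C. To compare with the source, put $\kappa=\max\{12,33\hat R_\infty^2/\sigma^2\}$ and $\epsilon_n=\hat\delta_{1,n}+\sigma\hat\delta_{2,n}$. Since $\sigma^2+\hat R_\infty^2\le\frac5{44}\kappa\sigma^2$, Corollary 1 gives the bound $C\kappa(\hat\delta_{1,n}^2+\sigma^2\hat\delta_{2,n}^2)$ with $C$ universal. This implies Corollary 1 of the source.

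For $r\ge1$, the choice $t=n\epsilon_n^2r^2/(8\sigma^2)$ in Theorem 3 gives
$$
\mathrm E\big[\Pi(\|f-f^{\mathrm o}\|_{L_2}\ge36\sqrt\kappa\,\epsilon_nr\mid D_n)\big]\le2\exp\Big(-\frac{n\epsilon_n^2r^2}{8\sigma^2}\Big).
$$
Theorem 3 of the source has a larger right-hand side and no factor 36. We do not prove it without that factor. Its original proof does not track the constant either: an in-sample bound obtained at radius $\sqrt2\epsilon_nr$ is applied at radius $\epsilon_nr/\sqrt2$.

### 4.4 Examples

Fix $L,R,R_b,D_x,d_x,\delta$ and $\sigma$. Both estimators then have squared error $O_p(\sum_\ell\lambda_\ell+M\log(n)/n)$, and the three rates of the source follow.

*Finite rank.* If $T_\ell$ has rank $m_\ell^*\ge1$, take $m_\ell=7m_\ell^*$ and $\lambda_\ell=1/n$. With $m_1^*=d_x$ and $m_{L+1}^*=1$, the rate is $\sum_\ell m_\ell^*m_{\ell+1}^*\log(n)/n$.

*Polynomial decay.* If the $j$-th eigenvalue of $T_\ell$ is $O(j^{-1/s_\ell})$ with $0<s_\ell<1$, then $N_\ell(\lambda)=O(\lambda^{-s_\ell})$. Taking $\lambda_\ell=n^{-1/(1+2s_\ell)}$ and the smallest widths allowed by (1) gives $\sum_\ell n^{-1/(1+2s_\ell)}\log n$.

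*One internal layer.* If also $L=2$, then $M=(d_x+1)m_2$. Taking $\lambda_2=n^{-1/(1+s_2)}$ gives $n^{-1/(1+s_2)}\log n$.

## 5. Relation to earlier work

The model, the estimators and the rates are due to Suzuki (2017). The later spectral pruning bounds of Suzuki et al. (2020) also rest on Bach's sampling theory. They keep the logarithm in the width and use a Euclidean input radius.

The barrier method comes from Batson et al. (2012). Its lower half was used separately by Srivastava and Vershynin (2013) and by Chkifa and Dolbeault (2024). Cohen et al. (2016) gave a weighted version governed by stable rank, and Bartel et al. (2023) obtained lower frame bounds with equal weights in finite dimension. Closest to our Lemma 2 is the work of Chkifa et al. (2026). They use a potential $\mathrm{Tr}(JB^{-1})$ for an infinite-dimensional upper barrier, paired with a finite-dimensional lower barrier. We use a potential of this form as a lower barrier. Starting it at a multiple of $T+\lambda$ brings in the degree of freedom directly, so no spectral truncation or second barrier is needed. The ridge formula for the coefficients follows Bach (2017).

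The statistical ideas are classical. Absorbing fluctuations into the squared error is the offset principle (see Liang et al., 2015), and the telescoping sum in Lemma 5 is elementary chaining (Dudley, 1967). Wong and Shen (1995) and Shen and Wasserman (2001) derived likelihood and posterior rates from uniform likelihood-ratio bounds. Schmidt-Hieber (2020) analyzes networks with a single net. Such an argument leaves an error linear in the mesh, and we telescope in order to retain the exact logarithm in $\hat\delta_{2,n}$ for every $\sigma$.

## 6. Conclusion and future work

The fast rates for both estimators follow from a rank-one update formula, a volume count and Markov's inequality. The same proof shows that widths linear in the degrees of freedom suffice. We have not optimized the numerical constants, and the best constant in the contraction radius remains to be determined.

## Appendix A. Proof of Theorem 1

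### A.1 Selecting the nodes of one layer

**Lemma 2.** *Let $\tau\mapsto\phi_\tau$ be a bounded measurable map from a probability space $(\mathcal T,Q)$ to a real separable Hilbert space. Let $T=\int\phi_\tau\otimes\phi_\tau\,\mathrm dQ$, $\lambda>0$ and $N=\mathrm{Tr}[T(T+\lambda)^{-1}]$. For every positive integer $m\ge7N$ there are $v_1,\dots,v_m\in\mathcal T$, not necessarily distinct, with the following property. For each $g=\int h(\tau)\phi_\tau\,\mathrm dQ$ with $\|h\|_{L_2(Q)}\le R$, some $\beta\in\mathbb R^m$ satisfies*
$$
\|\beta\|^2\le\tfrac72R^2,\qquad\Big\|g-\frac1{\sqrt m}\sum_{j=1}^m\beta_j\phi_{v_j}\Big\|^2\le\lambda R^2 .
$$

*Proof.* If $N=0$, then $g=0$ and we take $\beta=0$. So assume $N>0$. Call a bounded self-adjoint operator *positive* if it dominates a positive multiple of the identity. The operator $T$ has finite trace, so for positive $A$ we may define
$$
\Phi(A)=\mathrm{Tr}(TA^{-1})=\int\langle\phi_\tau,A^{-1}\phi_\tau\rangle\,\mathrm dQ .
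$$

**Step 1 (one node).** Let $A$ be positive with $\Phi(A)\le\frac23$, and put $C=A-\frac12T$. We find $v$ such that $\Phi(C+\phi_v\otimes\phi_v)\le\Phi(A)$.

The norm of $A^{-1/2}TA^{-1/2}$ is at most its trace, so $T\preceq\frac23A$. Hence $\frac23A\preceq C\preceq A$. In particular, $C$ is positive and $\Phi(C)\le1$. Put $\gamma=\mathrm{Tr}(TC^{-1}TC^{-1})$. The resolvent identity and $A^{-1}\preceq C^{-1}$ give
$$
\Phi(C)-\Phi(A)=\tfrac12\mathrm{Tr}(TC^{-1}TA^{-1})\le\gamma/2 .
$$
By the Sherman–Morrison formula,
$$
\Phi(C)-\Phi(C+\phi_\tau\otimes\phi_\tau)=\frac{\langle\phi_\tau,C^{-1}TC^{-1}\phi_\tau\rangle}{1+\langle\phi_\tau,C^{-1}\phi_\tau\rangle}.
$$
Under $Q$, the numerator has mean $\gamma$ and the denominator has mean at most $2$. The ratio is therefore at least $\gamma/2$ at some point $v$, as required.

**Step 2 (iteration).** Start from $A_0=\frac32N(T+\lambda)$, for which $\Phi(A_0)=\frac23$, and apply Step 1 $m$ times. With $S=\frac1m\sum_j\phi_{v_j}\otimes\phi_{v_j}$, the final operator
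$$
\tfrac32N(T+\lambda)-\tfrac m2T+mS
$$
is positive. Thus $(m-3N)T\preceq2mS+3N\lambda$. Since $m-3N\ge\frac47m\ge4N$, we get
$$
T\preceq\tfrac72S+\lambda .
$$

**Step 3 (coefficients).** Put $u=(\frac72S+\lambda)^{-1}g$ and $\beta_j=\frac72m^{-1/2}\langle\phi_{v_j},u\rangle$. Then
$$
g-\frac1{\sqrt m}\sum_j\beta_j\phi_{v_j}=\lambda u,\qquad\langle g,u\rangle=\tfrac27\|\beta\|^2+\lambda\|u\|^2 .
$$
By the Cauchy–Schwarz inequality in $L_2(Q)$ and Step 2,
$$
\langle g,u\rangle^2\le R^2\langle u,Tu\rangle\le R^2\langle g,u\rangle .
$$
Hence $\langle g,u\rangle\le R^2$, which gives both bounds. ∎

### A.2 Bounding the $L_\infty$-norm

Assumption 2 implies $|\eta(u)|\le|u|$. By Assumption 1 and the Cauchy–Schwarz inequality,
$$
\sup_\tau|F_1(x,\tau)|\le R\|x\|_\infty+R_b,\qquad\sup_\tau|F_\ell(x,\tau)|\le R\sup_w|F_{\ell-1}(x,w)|+R_b .\tag{3}
$$
Likewise, for $\theta\in\Theta$ we have $\|z_\ell\|\le\bar R\|z_{\ell-1}\|+\bar R_b$. Iterating these inequalities proves Lemma 1. ∎

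### A.3 Assembling the network

For $\ell=2,\dots,L$, apply Lemma 2 in $L_2(P)$ to $\phi_\tau=\eta(F_{\ell-1}(\cdot,\tau))$. These features are bounded by (3), and their operator $T$ is $T_\ell$. Call the resulting nodes $v_j^{(\ell)}$, and put $v_1^{(L+1)}=1$. Define
$$
z_\ell^{\mathrm o}(x)=m_{\ell+1}^{-1/2}\big(F_\ell(x,v_i^{(\ell+1)})\big)_i,\qquad b^{*(\ell)}=m_{\ell+1}^{-1/2}\big(b_\ell^{\mathrm o}(v_i^{(\ell+1)})\big)_i .
$$
Then $z_L^{\mathrm o}=f^{\mathrm o}$ and $\|b^{*(\ell)}\|\le R_b$.

For the first layer, take $W^{*(1)}_{ij}=m_2^{-1/2}h_1^{\mathrm o}(v_i^{(2)},j)Q_1(j)$. Then $\|W^{*(1)}\|_{\mathrm F}\le R$, and the network satisfies $z_1^*=z_1^{\mathrm o}$.

For $\ell\ge2$, let row $i$ of $W^{*(\ell)}$ be $m_{\ell+1}^{-1/2}\beta^\top$, where $\beta$ is given by Lemma 2 for $h=h_\ell^{\mathrm o}(v_i^{(\ell+1)},\cdot)$. Then $\|W^{*(\ell)}\|_{\mathrm F}^2\le\frac72R^2$. By homogeneity, $\eta(z_{\ell-1}^{\mathrm o})=m_\ell^{-1/2}(\phi_{v_j^{(\ell)}})_j$. Therefore
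$$
z_\ell^{\mathrm o}=W^{*(\ell)}\eta(z_{\ell-1}^{\mathrm o})+b^{*(\ell)}+e_\ell,\qquad\int\|e_\ell\|^2\,\mathrm dP\le\lambda_\ell R^2 .
$$
The errors $E_\ell=(\int\|z_\ell^{\mathrm o}-z_\ell^*\|^2\,\mathrm dP)^{1/2}$ thus satisfy
$$
E_1=0,\qquad E_\ell\le\sqrt{7/2}\,R\,E_{\ell-1}+R\sqrt{\lambda_\ell}.
$$
Iterating gives the approximation bound. Finally, (3) gives $\|z_1^*(x)\|\le R\|x\|_\infty+R_b$, and the recursion of Appendix A.2 then bounds $|f^*(x)|$. Only the coordinatewise bound on $x$ has been used. ∎

## Appendix B. A uniform deviation inequality

### B.1 Covering number and prior mass

Let $p=\sum_\ell m_{\ell+1}(m_\ell+1)\le2M$ be the number of parameters. The definition of $K$ gives $K\ge\max\{L\bar R^LD_x,\hat R_\infty\}$.

**Lemma 3.** *For every $\varepsilon>0$:*

*(a) $\mathcal F$ contains an $\varepsilon$-net for $\|\cdot\|_\infty$ with at most $(1+18K/\varepsilon)^p$ elements;*

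*(b) $\Pi(\|f-f^*\|_\infty\le\varepsilon)\ge(1+34K/\varepsilon)^{-p}$.*

*Proof.* Consider two networks whose weight matrices have Frobenius norm at most $\bar R$ and whose biases are arbitrary. Subtracting their recursions gives
$$
|f_\theta-f_{\theta'}|\le\sum_{\ell=1}^L\bar R^{L-\ell}\Big(\|W^{(\ell)}-W'^{(\ell)}\|_{\mathrm F}\,\|z'_{\ell-1}\|+\|b^{(\ell)}-b'^{(\ell)}\|\Big).\tag{4}
$$

(a) We first normalize the biases, so that the Lipschitz constant is a multiple of $K$. Suppose a coordinate of some $z_\ell$, $1\le\ell<L$, has no zero on $\mathcal X$. It then has constant sign, and we shift its bias until it just touches zero. Since $\eta$ is linear on each half-line, the output of this node changes by a constant, which we cancel in $b^{(\ell+1)}$. Hence each $f\in\mathcal F$ has a representation on $\mathcal X$, with the same weights, in which every internal coordinate has a zero.

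Coordinate $j$ of $z_\ell$ is $\|W^{(\ell)}_{j,:}\|\bar R^{\ell-1}$-Lipschitz, and $\mathcal X$ has diameter $2D_x$. In the normalized representation we therefore have
$$
\|z_\ell\|\le2\bar R^\ell D_x\quad\text{and}\quad\|b^{(\ell)}\|\le4\bar R^\ell D_x\quad(\ell<L),\qquad|b^{(L)}|\le3\hat R_\infty .
$$
Give $\mathbb R^p$ the norm whose unit ball is defined by these bias bounds and by $\|W^{(\ell)}\|_{\mathrm F}\le\bar R$. By (4), the map $\theta\mapsto f_\theta$ on normalized parameters is Lipschitz with constant at most $6L\bar R^LD_x+3\hat R_\infty\le9K$. A maximal $\varepsilon/(9K)$-separated set of normalized parameters gives an $\varepsilon$-net. Comparing volumes of balls bounds its size by $(1+18K/\varepsilon)^p$.

(b) Put $a_\ell=\bar R^{L-\ell}\sup_{\mathcal X}\|z_\ell^*\|$. Theorem 1 gives $\|W^{*(\ell)}\|_{\mathrm F}\le\frac{15}{16}\bar R$, so
$$
a_0=\bar R^LD_x,\qquad a_\ell\le\tfrac{15}{16}a_{\ell-1}+\bar R^{L-\ell}\bar R_b .
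$$
Summing yields $\sum_{\ell=0}^La_\ell\le16\hat R_\infty$. Let $\alpha=(1+34K/\varepsilon)^{-1}$. By convexity, $(1-\alpha)\theta^*+\alpha\Theta$ is a subset of $\Theta$, and its relative volume is $\alpha^p$. On this set, (4) with $\theta'=\theta^*$ gives $\|f_\theta-f^*\|_\infty\le2\alpha(16\hat R_\infty+\hat R_\infty)\le\varepsilon$. ∎

### B.2 Two fixed functions

Put $V=\sigma^2+\hat R_\infty^2$ and
$$
\mathcal E(f)=\frac1n\sum_{i=1}^n\big[(y_i-f(x_i))^2-\xi_i^2\big],\qquad Z(f)=\mathcal E(f)-\|f-f^{\mathrm o}\|_{L_2}^2 .
$$
Note that $Z(f^{\mathrm o})=0$.

**Lemma 4.** *Let $f,f'\in\mathcal F\cup\{f^{\mathrm o}\}$ and $s,t>0$, with $s\sqrt V\|f-f'\|_\infty\le\frac15$. With probability at least $1-2e^{-t}$,*
$$
|Z(f)-Z(f')|\le27sV\|f-f'\|_{L_2}^2+\frac t{ns}.
$$

*Proof.* Put $d=f-f'$ and $a=f+f'-2f^{\mathrm o}$, so that $|a|\le4\sqrt V$ by Lemma 1. Then $n(Z(f)-Z(f'))$ is a sum of $n$ independent copies of $U-\mathrm EU$, where $U=d(x)(a(x)-2\xi)$. Integrating out the Gaussian noise gives
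$$
\mathrm Ee^{\pm sU}=\mathrm Ee^w,\qquad w=\pm s\,d\,a+2s^2\sigma^2d^2 .
$$
Here $|w|\le5s\sqrt V|d|\le1$, so $e^w\le1+w+w^2$. It follows that
$$
\mathrm Ee^{\pm sU}\le\exp\big(\pm s\,\mathrm EU+27s^2V\|d\|_{L_2}^2\big).
$$
Multiply over the $n$ observations and apply Markov's inequality for each sign. ∎

### B.3 All networks

Set $\varepsilon=\sigma\sqrt{M/n}$ and $H=n\hat\delta_{2,n}^2=2M\log_+(1+4\sqrt2K/\varepsilon)$. Since $H\ge2M\ge p$ and $34\le7\cdot4\sqrt2$, we have
$$
H\ge2,\qquad\varepsilon^2\le\frac{\sigma^2H}{2n},\qquad p\log\Big(1+\frac{34K}{2^{-k}\varepsilon}\Big)\le(k+3)H\quad(k\ge0).\tag{5}
$$

**Lemma 5.** *Suppose $M\le n$. Let $t>0$ and $\Delta=2000V(H+t)/n$. With probability at least $1-e^{-t}$, every $f\in\mathcal F$ satisfies*
$$
\tfrac12\|f-f^{\mathrm o}\|_{L_2}^2-\Delta\le\mathcal E(f)\le\tfrac32\|f-f^{\mathrm o}\|_{L_2}^2+\Delta.\tag{6}
$$

*Proof.* By Lemma 3(a) and (5), for each $k\ge0$ there is a $2^{-k}\varepsilon$-net $\mathcal N_k\subset\mathcal F$ with at most $e^{(k+3)H}$ elements. Put $\mathcal N_{-1}=\{f^{\mathrm o}\}$. At level $k$ consider the pairs in $\mathcal N_k\times\mathcal N_{k-1}$, keeping for $k\ge1$ only those at supremum distance at most $3\cdot2^{-k}\varepsilon$. There are at most $e^{(2k+5)H}$ such pairs.

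Apply Lemma 4 to each pair with
$$
s_k=\frac{2^k}{108V},\qquad t_k=t+(3k+6)H .
$$
Its hypothesis holds because $2\hat R_\infty\le2\sqrt V$ and $\varepsilon\le\sigma\le\sqrt V$. The total failure probability is at most $2e^{-t}\sum_{k\ge0}e^{-(k+1)H}\le e^{-t}$.

Work on the event where all these inequalities hold. Given $f\in\mathcal F$, choose $f_k\in\mathcal N_k$ within $2^{-k}\varepsilon$ of $f$, and put $f_{-1}=f^{\mathrm o}$. Since $Z$ is continuous in the supremum norm, $Z(f)=\sum_{k\ge0}(Z(f_k)-Z(f_{k-1}))$. Therefore
$$
\begin{aligned}
|Z(f)|&\le\sum_{k\ge0}\Big(2^{k-2}\|f_k-f_{k-1}\|_{L_2}^2+\frac{108V\,t_k}{2^kn}\Big)\\
&\le\tfrac14\big(\|f-f^{\mathrm o}\|_{L_2}+\varepsilon\big)^2+\tfrac94\varepsilon^2+\frac{108V(2t+18H)}n\\
&\le\tfrac12\|f-f^{\mathrm o}\|_{L_2}^2+\Delta ,
\end{aligned}
$$
where the last line uses (5). ∎

## Appendix C. Convergence rates of the two estimators

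If $M>n$, then $\hat\delta_{2,n}^2\ge2$, so $\rho_t\ge2\hat R_\infty$. Theorems 2 and 3 then follow from Lemma 1. Assume now that $M\le n$, and note that $\rho_t^2=6\hat\delta_{1,n}^2+5\Delta$.

**Proof of Theorem 2.** On the event (6),
$$
\tfrac12\|\hat f-f^{\mathrm o}\|_{L_2}^2-\Delta\le\mathcal E(\hat f)\le\mathcal E(f^*)\le\tfrac32\hat\delta_{1,n}^2+\Delta .
$$
Hence $\|\hat f-f^{\mathrm o}\|_{L_2}^2\le3\hat\delta_{1,n}^2+4\Delta\le\rho_t^2$. ∎

**Proof of Theorem 3.** The posterior density with respect to $\Pi$ is proportional to $\exp(-n\mathcal E(f)/(2\sigma^2))$. On the event (6),
$$
\begin{aligned}
\|f-f^{\mathrm o}\|_{L_2}>\rho_t&\implies\mathcal E(f)\ge3\hat\delta_{1,n}^2+\tfrac32\Delta,\\
\|f-f^*\|_\infty\le\varepsilon&\implies\mathcal E(f)\le3\hat\delta_{1,n}^2+3\varepsilon^2+\Delta .
\end{aligned}
$$
By (5), the gap between these two bounds is $\frac12\Delta-3\varepsilon^2\ge2\sigma^2(3H+t)/n$. By Lemma 3(b) and (5), the second set has prior mass at least $e^{-3H}$. The first set therefore has posterior mass at most $e^{3H}e^{-(3H+t)}=e^{-t}$. The complement of the event (6) adds at most $e^{-t}$ to the expectation. ∎

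**Proof of Corollary 1.** Apply Jensen's inequality and integrate the tail bound of Theorem 3:
$$
\mathrm E\|\bar f-f^{\mathrm o}\|_{L_2}^2\le\mathrm E\int\|f-f^{\mathrm o}\|_{L_2}^2\,\Pi(\mathrm df\mid D_n)\le\rho_0^2+\frac{10^4V}n\int_0^\infty2e^{-t}\,\mathrm dt\le2\rho_0^2 .
$$
The last step uses $\hat\delta_{2,n}^2\ge2/n$. ∎
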